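# Exceptional points of the topological spectral form factor at finite local Hilbert space dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** At infinite local Hilbert space dimension $q$, the topological spectral form factor (TopSFF) of a parity symmetric Floquet circuit is governed by a non-Hermitian temporal domain wall with a $\mathcal{PT}$ transition. The discriminant that controls this transition is exponentially small in the time $t$, so generic $1/q$ corrections would overwhelm it. We prove that unitarity makes the corrections exponentially small as well, to all orders. For the Random Phase Model with $q\ge C_0t^6$, the exact transfer matrix has an exceptional point within $O(t^6/q)$ of its large-$q$ position, and the two-mode description holds at every system size. We also find the exceptional points for an arbitrary even distribution of phases. For diluted Gaussian phases, large $t$ and $q\ge C_0t^5$, the transition occurs in the dominant momentum sector. It is then visible in the TopSFF itself, without projection or subtraction.

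---

The spectral form factor (SFF) of a chaotic many-body circuit can be generated by a transfer matrix acting along space. Its leading modes describe local pairings of Feynman paths, and domain walls between pairings produce the deviations from random matrix theory [2,3]. Harkin, Leung and Chan [1] recently inserted the global swap $\hat S$ into one of the two traces and studied

$$K_{\rm top}={\rm Tr}[\hat S\hat U^t]\,{\rm Tr}[\hat U^t]^*,\qquad[\hat S,\hat U]=0 .$$

In the Random Phase Model (RPM) at $q=\infty$, they mapped its average onto a temporal domain wall (tDW) with two species, Gaussian and non-Gaussian. In the momentum sector $(\pi,\pi,0)$ and its odd-$t$ analogue, the two tDW modes coalesce at an exceptional point (EP) when the phase variance equals

$$\epsilon_{\rm EP}(t)=\log\frac{\sqrt{(t-1)^2+8t}-(t-1)}{2}.\tag{1}$$

That work leaves two questions. The first is whether the transition exists at finite $q$. There, Ref. [1] conjectures a two-mode description and tests it numerically for $t\le4$. The difficulty is that the discriminant of the two modes has size $te^{-2\epsilon t}$. An estimate of the matrix elements to accuracy ${\rm poly}(t)/q$ therefore fixes its sign only for $t\lesssim\log q$. The second is whether the transition can control the TopSFF itself. The sector $(\pi,\pi,0)$ is subleading, and Ref. [1] isolates it by projection or subtraction.

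We answer both questions affirmatively for $q$ polynomially large in $t$. All bounds are uniform in the system size $L$, so the thermodynamic limit is taken at finite $q$.

**Exact transfer matrix.** We draw the phases $\phi$ of the parity symmetric RPM from any even distribution (Methods), and write $\chi_l=\overline{e^{il\phi}}$ and $\mu=\chi_1$. The Gaussian case is $\chi_l=e^{-\epsilon l^2/2}$.

After folding about the inversion axis, each site carries a $b$-loop $I=\mathbb Z_{2t}$ from the first trace, and $c$- and $d$-loops $J=\mathbb Z_t\times\{c,d\}$ from the second. A Feynman path colours these $4t$ positions with values in $\{1,\dots,q\}$. Averages depend only on the *pattern* $P$, the partition of $I\sqcup J$ into blocks of equal colour. Give positions in $I$ charge $+1$ and those in $J$ charge $-1$, and let $Q(X)$ be the charge of a set $X$. With $w(P)$ the total Haar weight of a pattern, define

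$$D(P,P')=\prod_{X\in P,\;X'\in P'}\chi_{Q(X\cap X')},\qquad (Tf)(P)=q\sum_{P'}D(P,P')\,w(P')f(P').$$

Then, exactly,

$$\overline{\mathcal K_{\rm top}}:=q^{L/2}\,\overline{K_{\rm top}}=2t^3(\varphi_{\rm L},T^{n}\varphi_{\rm R}),\qquad (f,f'):=\frac{q}{2t^3}\sum_Pw(P)f(\mathcal RP)f'(P).\tag{2}$$

Here $n=L/2-1$, $\mathcal R$ reverses time on all three loops, and $\varphi_{\rm L,R}$ are boundary vectors (Appendix A). Up to normalisation, $T$ is the endpoint-pattern transfer matrix used in the numerics of Ref. [1]. It has an exact antiunitary symmetry at finite $q$, namely $(\mathcal{PT}f)(P)=f(\mathcal RP)^*$.

Rotations of the three loops decompose $T$ into sectors $k=(k_b,k_c,k_d)$. Throughout, we take $t\ge2$ and $k_b+k_c+k_d=0 \pmod{2\pi}$. The sector-resolved TopSFF is $\mathcal K_k(n)=(\varphi_k,T^n\varphi_k)$, where $\varphi_k$ describes a fully dephased boundary and has equal amplitudes on the two tDW species.

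**Two-mode reduction.** Put $\nu_\ell=t\delta_{k_\ell,0}-1$ for $\ell=b,c,d$, and $\mathsf F_\eta=\mu^{4t}(\nu_c+\mu^{-2\eta})(\nu_d+\mu^{-2\eta})$. At $q=\infty$ the generalized Boltzmann factor is

$$\mathcal B_\infty=\begin{pmatrix}\mathsf G&-\mathsf M\\ \mathsf M&-\mathsf N\end{pmatrix},\qquad
\begin{aligned}\mathsf M&=2\textstyle\sum_{\eta=1}^t\mathsf F_\eta,\qquad \mathsf N=\mathsf M+\mathsf F_0-\mathsf F_t,\\ \mathsf G&=\mathsf M+\mathsf F_t-\mathsf F_1+2\mu^{4t-2}(\chi_2-\mu^2)(\nu_c\nu_d+\nu_b).\end{aligned}\tag{3}$$

For Gaussian phases this is similar, through ${\rm diag}(1,i)$, to the matrix of Ref. [1]. Its discriminant $({\rm tr}\,\mathcal B_\infty)^2-4\det\mathcal B_\infty$ equals $\Delta_\infty=g(g+4\mathsf M)$, where $g=\mathsf G-2\mathsf M+\mathsf N$, that is,

$$g=\mu^{4t}\Big[(1-\mu^{-2})(\nu_c+\nu_d+1+\mu^{-2})+2\Big(\frac{\chi_2}{\mu^2}-1\Big)(\nu_c\nu_d+\nu_b)\Big].\tag{4}$$

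Our central result is that the factor $\mu^{4t}$ survives at finite $q$.

**Theorem 1.** *Fix $0<\mu_-<\mu_+<1$ and $\delta_0>0$. There are constants $C_0,C$, depending only on these numbers, such that the following holds whenever $q\ge C_0t^4$, $\mu_-\le|\mu|\le\mu_+$ and $|\det\mathcal B_\infty|\ge\delta_0$.*

*(a) In sector $k$, $T$ acts on a two-dimensional invariant subspace by a real matrix $\mathcal B$ with $\|\mathcal B-\mathcal B_\infty\|\le Ct^3/q$. All other eigenvalues in the sector have modulus at most $Ct^3/q$.*

*(b) The discriminant $\Delta$ of $\mathcal B$ obeys*

$$|\Delta-\Delta_\infty|\le C\,t^7|\mu|^{4t}/q.\tag{5}$$

*(c) Let $\lambda_\pm$ be the eigenvalues of $\mathcal B$, and let $\mathsf u_n=(\lambda_+^n-\lambda_-^n)/(\lambda_+-\lambda_-)$, extended by continuity. For every $n\ge1$,*

$$\mathcal K_k(n)=h_1\mathsf u_n-h_0\lambda_+\lambda_-\mathsf u_{n-1}+R_n,$$

*with $|h_0|+|h_1-g|\le Ct^7|\mu|^{4t}/q$ and $|R_n|\le Ct^3|\mu|^{4t}(Ct^4/q)^{n+1}$.*

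Part (c) proves the Cayley-Hamilton ansatz of Ref. [1] in this regime, with an error that is small even on the scale $\mu^{4t}$ of the signal.

**Finite-$q$ $\mathcal{PT}$ transition.** Consider Gaussian phases and a sector with $k_c\ne0$ and $k_d=0$. This includes both sectors singled out in Ref. [1].

**Theorem 2.** *Let $\mathcal I\subset(0,\infty)$ be a compact interval containing $[0.4,0.7]$. There are $C_0,C$, depending only on $\mathcal I$, such that for all $t\ge2$ and $q\ge C_0t^6$, $\Delta$ has exactly one zero $\epsilon_{\rm EP}(t,q)$ in $\mathcal I$. This zero is simple, and*

$$|\epsilon_{\rm EP}(t,q)-\epsilon_{\rm EP}(t)|\le Ct^6/q.$$

*The eigenvalues $\lambda_\pm$ are positive and distinct below it, and form a non-real conjugate pair above it. At the zero, $\mathcal B$ is not diagonalizable.*

Simplicity of the zero gives the square-root splitting $|\lambda_+-\lambda_-|\propto|\epsilon-\epsilon_{\rm EP}(t,q)|^{1/2}$. By Theorem 1(c), outside a window of width $O(t^6/q)$, $\mathcal K_k(n)$ is asymptotically a pure exponential below the EP and oscillates above it. The oscillation period is of order $e^{\epsilon t}/\sqrt t$, and the theorem applies even when this length far exceeds $q$.

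**Transition without momentum projection.** At large $t$ and $k=0$, the bracket in Eq. (4) is dominated by the term proportional to

$$\chi_2-\mu^2={\rm Var}(\cos\phi)-{\rm Var}(\sin\phi).$$

For Gaussian phases this is negative, which explains why Ref. [1] finds no EP at zero momentum. To change its sign we dilute the couplings. Each phase is Gaussian with probability $p\in(0,1)$, and zero otherwise, so $\chi_l=1-p+pe^{-\epsilon l^2/2}$. With $v=e^{-\epsilon/2}$,

$$\chi_2-\mu^2=p(1-v)\big[(1-p)(1-v)-v^2(1+v)\big].\tag{6}$$

The bracket decreases strictly in $v$ and has one root in $(0,1)$. We call the corresponding variance $\epsilon_*$. For $p=1/2$, the root solves $2v^3+2v^2+v=1$, and $\epsilon_*\approx1.64$.

**Theorem 3.** *Fix $p\in(0,1)$ and a compact interval $\mathcal I\subset(0,\infty)$ with $\epsilon_*$ in its interior. There are $t_0,C_0,C$ such that for $t\ge t_0$ and $q\ge C_0t^5$, the zero-momentum matrix $\mathcal B$ has exactly one EP $\epsilon_*(t,q)\in\mathcal I$. It lies within $Ct^5/q$ of the unique solution $\epsilon_*(t)=\epsilon_*+O(1/t)$ in $\mathcal I$ of*

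$$2t(t-1)\mu^2(\chi_2-\mu^2)=(1-\mu^2)\,[1+(2t-1)\mu^2].\tag{7}$$

*For open or periodic boundary conditions and $\epsilon\in\mathcal I$, as $L\to\infty$,*

$$\overline{\mathcal K_{\rm top}}=\begin{cases}|\lambda_+|^{n}\,[A\cos(n\theta+\vartheta)+o(1)],&\epsilon<\epsilon_*(t,q),\\[2pt] \lambda_+^{n}\,[A+o(1)],&\epsilon>\epsilon_*(t,q).\end{cases}$$

*In the first line, $A\neq0$ and $0<\theta<\pi$. In the second, $\lambda_+>0$ is the larger eigenvalue, and $A\ne0$ for all but finitely many $\epsilon$.*

The unprojected TopSFF thus changes sign infinitely often with $L$ below the transition, and eventually keeps one sign above it. The order of the two phases is opposite to that in Theorem 2.

**Discussion.** The $\mathcal{PT}$ transition of Ref. [1] is a property of the exact finite-$q$ circuit, and it persists up to times that grow as a power of $q$. Its existence in the dominant sector depends on $\chi_2$. The ordinary large-$q$ SFF involves only $\chi_1$ [2,4], so it cannot detect this dependence.

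We have not evaluated the constants, and we do not claim that the powers of $t$ are optimal. The theorems therefore do not cover the small values of $q$ simulated in Ref. [1], or the limit $t\to\infty$ at fixed $q$.

## Methods

**Models.** For even $L$, the Floquet operator is $\hat U=\hat U_2\hat U_1$ [1,2]. The layer $\hat U_1=\bigotimes_ru_r$ consists of Haar unitaries with $u_r=u_{L+1-r}$. The layer $\hat U_2$ multiplies a basis state by $\prod_r\exp(i\phi^{(r)}_{a_ra_{r+1}})$. Mirror-related bonds carry mirrored phases, and $\phi_{aa'}=\phi_{a'a}$ on a bond crossing an inversion axis. All variables are otherwise independent. The periodic chain has two axis gates, and the open chain has one.

**Weingarten calculus.** A *matching* is a bijection $\sigma:I\to J$. Let $|\sigma\rangle$ be the sum of all colourings $a$ with $a(i)=a(\sigma i)$ for every $i$. For $q\ge2t$ these vectors are linearly independent, and their inverse Gram matrix is ${\rm Wg}(\sigma^{-1}\tau)$. Moreover [5],

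$$\overline{u^{\otimes I}\otimes u^{*\otimes J}}=\sum_\sigma|\sigma\rangle\langle\sigma^\vee|,\qquad\langle\sigma^\vee|:=\sum_\tau{\rm Wg}(\sigma^{-1}\tau)\langle\tau|.\tag{8}$$

Put $x=1/q$. Then $q^{2t}{\rm Wg}(\pi)$ is the coefficient of $\pi$ in $\prod_{l=1}^{2t}(1+xX_l)^{-1}$, where $X_l=\sum_{l'<l}(l'\,l)$ [6]. It is $O(x^{|\pi|})$, with $|\pi|$ the minimal number of transpositions in $\pi$. It equals $1+O(x^2)$ at the identity and $-x+O(x^3)$ at a transposition.

**Strategy of the proof.** A contraction shared by all sites is conserved by unitarity. Such a contraction cannot close consistently around loops of lengths $2t$ and $t$, so the diagrams containing one cancel. In the remaining diagrams, almost every position changes partner somewhere along the chain and pays a factor $\mu$. We transfer this bound to $\Delta$ order by order, using the fact that order $q^{-s}$ is determined by chains of length about $s$.

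The conservation of shared contractions is the triangular structure that Allen, Belkin and Clark used to bound spectral gaps of random circuits [7]. The removal of forbidden matchings from a Weingarten sum appears in Magee's work on surface groups [8]. Here we apply these ideas to Floquet traces and to the spectrum of the spatial transfer matrix.

---

# Supplementary Information

## Overview

Appendix A constructs the transfer matrix and its boundary vectors. Appendix B evaluates it at $q=\infty$. Appendix C bounds all subleading diagrams, and Appendix D proves the unitarity cancellation. Appendices E, F and G prove Theorems 1, 2 and 3.

Constants $C,c_0>0$ may change from line to line, but never depend on $t$, $q$, $n$, $k$ or the order of expansion. A superscript $(s)$ denotes the coefficient of $x^s$. Except in statements about reality, Appendices A–E allow complex $\chi_l=\chi_{-l}$ with $\chi_0=1$ and $|\chi_l|\le1$. Identities proved for integer $q\ge2t$ extend to complex $x$, because both sides are rational.

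## A. Finite-$q$ transfer matrix

### 1. Folding

In ${\rm Tr}[\hat S\hat U^t]$, the worldlines of sites $r$ and $L+1-r$ join into the loop $I$. In ${\rm Tr}[\hat U^t]^*$ they form the two loops of $J$. Let $\alpha$ and $\beta$ be the unit time shifts on $I$ and $J$. A colouring $a$ has amplitude $\prod_iu_{a(\alpha i)a(i)}\prod_ju^*_{a(\beta j)a(j)}$.

Write $\sigma\prec P$ if every pair $\{i,\sigma i\}$ lies within a block of $P$. Summing Eq. (8) over the colourings with pattern $P$ gives

$$w(P)=\sum_{\sigma,\tau\prec P}W_{(P,\sigma,\tau)},\qquad W_{(P,\sigma,\tau)}=q(q-1)\cdots(q-|P|+1)\,{\rm Wg}(\sigma^{-1}\beta^{-1}\tau\alpha).\tag{A1}$$

We call $\xi=(P,\sigma,\tau)$ a *diagram*. Only patterns whose blocks all have charge zero contribute, and we keep only these.

On a folded bond, the phase indexed by the colours of blocks $X,X'$ occurs with net multiplicity $Q(X\cap X')$. Its average gives the corresponding factor of $D$.

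An open end has boundary vector $1$. An axis gate has $\varphi_{\rm ax}(P)=\prod_{\{a,a'\}}\chi_{Q_{aa'}}$. Here $Q_{aa'}$ is the number of pairs $\{i,i+t\}$ coloured $\{a,a'\}$, minus the number of pairs $\{(s,c),(s,d)\}$ so coloured. Both boundary vectors are invariant under $\mathcal R$, so Eq. (2) follows.

### 2. Symmetries

Both $w$ and $D$ are invariant under rotations of each loop. They are also invariant under $\mathcal R$, since $u^T$ is Haar distributed. Hence the form in Eq. (2) is symmetric, $T$ is self-adjoint for it, and different sectors are orthogonal.

For real parameters, $\mathcal{PT}$ commutes with $T$ and preserves each sector. The form is real on $\mathcal{PT}$-invariant vectors.

### 3. Dephased boundaries

Let $\rho(P)=2t-|P|$. A position is *simple* if its block has two elements. A block of size $2l\ge4$ contributes $l-1$ to $\rho$. So at most $4\rho$ positions are non-simple, half of them in $J$.

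For $m=(m_c,m_d)\in\mathbb Z_t^2$, give $i\in I$ the label $i\bmod t$, and give $(s,\ell)\in J$ the label $s-m_\ell$. A pair $(i,j)$ *has shift $m$* if its two labels agree. Let $1_m(P)$ equal $1$ if, in each block, every label carries zero net charge, and $0$ otherwise. For $m=0$, this is the effect of fresh uniform on-site phases at each time step. Define

$$\varphi_k=\sum_me^{i(k_cm_c+k_dm_d)}1_m,\qquad\varphi_k^{\rm G}=\varphi_k\mathbf 1[\rho\ge1],\qquad\varphi^{\rm N}_k=\varphi_k\mathbf 1[\rho=0].$$

These vectors lie in sector $k$ and are $\mathcal{PT}$ invariant.

If $2\rho<t$, each short loop has a simple position, so at most one $m$ contributes. Otherwise $t^2\le4\rho^2\le4^\rho$. In both cases,

$$\textstyle\sum_m1_m(P)\le4^{\rho(P)}.\tag{A2}$$

## B. Large-$q$ Boltzmann factor

This appendix rederives the Mickey Mouse diagrams of Ref. [1] in the form needed later, and extends their Boltzmann factor to general $\chi_2$.

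For a diagram, put $\gamma=\sigma^{-1}\tau$ and $\pi=\sigma^{-1}\beta^{-1}\tau\alpha$. Then $|\gamma|\le\rho(P)$, $W_\xi=O(x^{\rho+|\pi|})$, and

$$\sigma^{-1}\beta\sigma=\gamma\alpha\pi^{-1}.\tag{B1}$$

The left side has two cycles of length $t$ and is even, whereas $\alpha$ is odd. So $|\gamma|+|\pi|$ is odd, and no diagram is of order $x^0$.

At orders $x$ and $x^2$, one of $\gamma,\pi$ must be the identity and the other a transposition. That transposition must join antipodal points of $I$, in order to split $\alpha$ into equal cycles. The solutions of Eq. (B1) are then the $2t^3$ matchings $\sigma_{b,m}$, with $b\in\mathbb Z_{2t}$ and $m\in\mathbb Z_t^2$. They send the arc $\{b,\dots,b+t-1\}$ to the $c$-loop and its complement to the $d$-loop, with shift $m$.

There are thus two kinds of pattern at order $x$:

- The non-Gaussian pattern $N_{b,m}$ consists of the pairs of $\sigma_{b,m}$, and has weight $-x$.
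- The Gaussian pattern $G_{b,m}$ merges the pairs containing $b$ and $b+t$, and has weight $+x$.

For $t\ge2$ these $4t^3$ patterns are distinct. On them, a vector in sector $k$ equals $e^{i(k_cm_c+k_dm_d)}$ times an amplitude $f_{\rm G}$ or $f_{\rm N}$. Write $\mathcal Ff=(f_{\rm G},f_{\rm N})$, so that $\mathcal F\varphi_k^{\rm G}=(1,0)$ and $\mathcal F\varphi_k^{\rm N}=(0,1)$.

At $x=0$ the form is $f_{\rm G}f'_{\rm G}-f_{\rm N}f'_{\rm N}$. The transfer matrix depends on $f$ only through $\mathcal Ff$. It therefore factorises as $T_0=\mathcal{EF}$, and $\mathcal B_\infty=\mathcal{FE}$.

To compute $\mathcal B_\infty$, take two leading patterns with labels $(b,m)$ and $(b',m')$, and put $s=b'-b$. If all their block intersections are singletons, then $D=\mu^{4t}$.

A point of $I$ and a point of loop $\ell$ can share a block in both patterns only if $m_\ell=m'_\ell$. The number of such pairs is then the overlap $\eta$ of the arcs attached to that loop. An arc has $t$ points in an $N$ pattern and $t+1$ points in a $G$ pattern, and $\eta$ is the same for both loops. Each shared pair removes a factor $\mu^2$, so the Fourier sum over $m'-m$ gives $\mathsf F_\eta$. As $s$ runs over $\mathbb Z_{2t}$, the overlaps are as follows.

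- For $NN$, $\eta$ takes the values $0$ and $t$ once, and $1,\dots,t-1$ twice.
- For $GN$, it takes the values $1,\dots,t$ twice.
- For $GG$ with $s\ne0,t$, it takes the values $2,\dots,t$ twice.

The only other intersections arise when two four-element blocks meet.

For $s\ne0,t$, these blocks share no point of $I$. They share both points of $J$ exactly when $m'_c-m_c\equiv m'_d-m_d\equiv-s$. A factor $\mu^2$ is then replaced by $\chi_2$, and the Fourier phases of these terms sum to $2\nu_b$.

For $s=0$ and $s=t$, the blocks share both points of $I$, and their intersection has charge $2-\#\{\ell:m_\ell=m'_\ell\}$. The previous count holds with $\eta=t$ and $\eta=1$ respectively, except that $\chi_2$ replaces $\mu^2$ when both shifts differ. The phases of these terms sum to $\nu_c\nu_d$ for each of the two values of $s$.

Adding all contributions gives Eqs. (3) and (4). In particular, $\|\mathcal B_\infty\|\le C$ and $|g|\le Ct^2|\mu|^{4t}$. We will also use

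$$\begin{gathered}{\rm tr}\,\mathcal B_\infty=2\Lambda+g,\qquad\det\mathcal B_\infty=\Lambda^2-g\mathsf N,\\ \Lambda:=\mathsf F_t-\mathsf F_0=(1-\mu^{2t})\,[1+(\nu_c+\nu_d+1)\mu^{2t}].\end{gathered}\tag{B2}$$

## C. Bounds on subleading diagrams

Let $\Sigma(P,P')$ be the number of singleton block intersections. Let ${\rm dist}(\sigma,\sigma')$ be the number of points of $I$ where two matchings differ. A position that is simple in both patterns, with different partners, is a singleton. Hence, for $\sigma\prec P$ and $\sigma'\prec P'$,

$$|D(P,P')|\le|\mu|^{\Sigma(P,P')},\qquad\Sigma(P,P')\ge2\,{\rm dist}(\sigma,\sigma')-4\rho(P)-4\rho(P').\tag{C1}$$

Set $\omega=\max(4,\mu_-^{-4})$. For any reference matching $\sigma_*$ and $0<y\le1$, define

$$A_s=\sum_\xi|W_\xi^{(s)}|\,\omega^{3\rho(P)}y^{2\,{\rm dist}(\sigma_*,\sigma)},\qquad\Gamma=\sum_{b,m}y^{2\,{\rm dist}(\sigma_*,\sigma_{b,m})},\qquad Y=(1+ty^{2t})^2.$$

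**Lemma C.1.** *We have $A_0=0$, $A_1\le C\Gamma$, $A_2\le Ct^2\Gamma$, and $A_s\le Y(Ct^2)^s$ for all $s\ge1$. Moreover $\Gamma\le2tY$, and $\Gamma\le C$ if $y\le\mu_+$.*

*Proof.* Consider the $t$ rotations of a bijection from a $t$-subset of $I$ onto a short loop. Each point agrees with $\sigma_*$ for at most one rotation, so the numbers $e$ of agreements add up to at most $t$. By convexity, $y^{2(t-e)}\le y^{2t}+e/t$. The sum over rotations is therefore at most $1+ty^{2t}$. Applying this to both loops for each $b$ gives $\Gamma\le2tY$.

Now let $y\le\mu_+$, and let $\sigma'$ be the matching $\sigma_{b',m'}$ nearest to $\sigma_*$. The triangle inequality gives $2\,{\rm dist}(\sigma_*,\sigma_{b,m})\ge{\rm dist}(\sigma',\sigma_{b,m})$. The right side is twice the cyclic distance from $b$ to $b'$ if $m=m'$, and at least $t$ otherwise. So $\Gamma\le2/(1-y^2)+2t^3y^t\le C$.

By Appendix B, orders $x$ and $x^2$ involve only $\sigma=\sigma_{b,m}$, with two choices of $(\gamma,\pi)$ for each. At order $x^2$ we either merge one more pair of blocks or expand the falling factorial in Eq. (A1) once. Each option contributes at most $2t^2$. This proves the bounds on $A_1$ and $A_2$.

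For general $s$, a diagram is determined by $(P|_I,\gamma,\pi,\sigma)$. Given $\gamma$ and $\pi$, Eq. (B1) fixes $\sigma$ up to exchanging and rotating the two short loops. The sum over $\sigma$ thus costs at most $2Y$.

The number of partitions of $I$ into $2t-\rho$ blocks, each with a block-preserving permutation $\gamma$, is the Lah number

$$\binom{2t-1}{\rho}\frac{(2t)!}{(2t-\rho)!}\le\frac{(4t^2)^\rho}{\rho!}.$$

The sum over $\pi$ is majorised coefficientwise by $\prod_{l<2t}(1-lx)^{-1}$, and the falling factorial by $\prod_{l<2t}(1+lx)$. Hence $A_s$ is at most the coefficient of $x^s$ in

$$2Y\,e^{4\omega^3t^2x}\prod_{l<2t}\frac{1+lx}{1-lx}.$$

This series has non-negative coefficients, and its value at $x=1/(4\omega^3t^2)$ is at most $CY$. ∎

From now on $x$ lies in the disc $|x|\le c_0/t^3$. There the lemma gives

$$\sum_{s\ge2}A_s|x|^{s-1}\le C(t^2\Gamma+t^3Y)\,|x|.\tag{C2}$$

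Use the norm $\|f\|=\max_P\omega^{-\rho(P)}|f(P)|$. By Eq. (A2), $\|\varphi_k\|\le1$. Equations (C1) and (C2) with $y=\mu_+$ give

$$\|\mathcal E\|,\ \|\mathcal F\|\le C,\qquad\|T-T_0\|\le Ct^3|x|.\tag{C3}$$

With $y=1$, Eq. (C2) shows that $(f,f')$ differs from its value at $x=0$ by at most $Ct^2|x|\,\|f\|\|f'\|$.

Finally, put $y_t=\max(\mu_+,t^{-1/(2t)})$, for which $Y\le C$. Then

$$\sum_sA_s|x|^{s-1}\le\begin{cases}Ct^3,&y=1,\\ Ct,&y=y_t.\end{cases}\tag{C4}$$

## D. Unitarity cancellation

Expanding the boundary vectors gives

$$\mathcal K_k(n)=\frac{x^{-n-1}}{2t^3}\sum_{m,m'}e^{ik_c(m'_c-m_c)+ik_d(m'_d-m_d)}Z_n(m,m'),$$

$$Z_n(m,m')=\sum_{\xi_0,\dots,\xi_n}1_m(P_0)\,1_{m'}(P_n)\prod_{r=0}^nW_{\xi_r}\prod_{r=1}^nD(P_{r-1},P_r).$$

Call a pair $(i,j)$ *persistent* if $\sigma_r(i)=j$ for every $r$, and it has both shift $m$ and shift $m'$.

**Lemma D.1.** *Fix $\sigma_0,\dots,\sigma_n$ with a persistent pair. Then the sum of their terms in $Z_n(m,m')$, over all $P_r$ and $\tau_r$, is zero.*

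*Proof.* Take an integer $q\ge2t$. Let $\mathcal D$ be the diagonal operator on colourings of all sites with entries $1_m1_{m'}\prod D$. Since Wg is a class function, Eq. (A1) shows that the sum in question is

$$\Big(\bigotimes_r\langle\sigma_r'^{\,\vee}|\Big)\,\mathcal D\,\Big(\bigotimes_r|\sigma_r\rangle\Big),\qquad\sigma'_r=\beta\sigma_r\alpha^{-1}.\tag{D1}$$

Let $(i,j)$ be persistent. In the ket, $i$ and $j$ have the same colour on every site and the same label at both ends. They cancel in every charge entering $\mathcal D$. So $\mathcal D\bigotimes_r|\sigma_r\rangle$ still contains, on every site, the tensor factor $|ij\rangle=\sum_a|a\rangle_i|a\rangle_j$.

By unitarity, $u\otimes u^*$ fixes $|ij\rangle$. The Haar average therefore maps any vector $|ij\rangle\otimes|v\rangle$ into the span of those $|\sigma\rangle$ with $\sigma(i)=j$. By Eq. (8) and linear independence, $\langle\sigma^\vee|$ annihilates $|ij\rangle\otimes|v\rangle$ unless $\sigma(i)=j$.

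Suppose that (D1) is non-zero. Then $\sigma'_r(i)=j$ for all $r$, which means that $(\alpha^{-1}i,\beta^{-1}j)$ is persistent too. After $t$ repetitions, $(i-t,j)$ is persistent. This is impossible, since $\sigma_0$ is injective. ∎

**Proposition D.2.** *For $|x|\le c_0/t^3$ and all $n\ge0$,*

$$|\mathcal K_k(n)|\le Ct^2|\mu|^{4t}(Ct)^n.\tag{D2}$$

*For $\mathrm a,\mathrm a'\in\{{\rm G},{\rm N}\}$ and any two of our sectors $k,k'$,*

$$\big|(\varphi_k^{\rm a},T^n\varphi_k^{\rm a'})-(\varphi_{k'}^{\rm a},T^n\varphi_{k'}^{\rm a'})\big|\le Ct|\mu|^{2t}(Ct)^n.\tag{D3}$$

*Proof.* By Lemma D.1, we may discard all terms of $Z_n$ with a persistent pair. Consider a remaining non-zero term, and a position that is simple on every site. If its partner never changed, the two would form a block of both $P_0$ and $P_n$. They would then have both shifts and be persistent. So the partner changes across some bond, where the position is a singleton. With $\rho_r=\rho(P_r)$, this gives

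$$\sum_{r=1}^n\Sigma(P_{r-1},P_r)\ge4t-4\sum_{r=0}^n\rho_r.\tag{D4}$$

Write $|\mu|=(|\mu|/y_t)\,y_t$, and note that $|\mu|/y_t\le1$ and $y_t^{-2t}\le t$. Apply Eq. (D4) to the first factor and Eq. (C1) to the second:

$$\prod_r|D(P_{r-1},P_r)|\le t^2|\mu|^{4t}\,\omega^{\sum_r\rho_r}\prod_{r=1}^n\omega^{\rho_{r-1}+\rho_r}\,y_t^{2\,{\rm dist}(\sigma_{r-1},\sigma_r)}.$$

By Eq. (A2), the sum over $m,m'$ costs at most $\omega^{\rho_0+\rho_n}$. Each site now carries $\omega^{3\rho_r}$. Sum over $\xi_n,\dots,\xi_1$ in turn, using the second line of Eq. (C4), and over $\xi_0$ using the first. This proves Eq. (D2).

Only terms with $m\ne m'$ contribute to the difference in Eq. (D3). Suppose, say, that $m_c\ne m'_c$. Consider the $2t$ positions formed by the $c$-loop and its $\sigma_0$-partners. Any of them that is simple on every site must change partner, since no pair on that loop has both shifts. Thus Eq. (D4) holds with $2t$ in place of $4t$, and the same summation gives Eq. (D3). ∎

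## E. Two-mode reduction: proof of Theorem 1

### 1. Spectral projector

In sector $k$,

$$(z-T_0)^{-1}=z^{-1}\big[1+\mathcal E(z-\mathcal B_\infty)^{-1}\mathcal F\big].$$

Since $\|\mathcal B_\infty\|\le C$ and $|\det\mathcal B_\infty|\ge\delta_0$, the eigenvalues of $\mathcal B_\infty$ lie in a fixed annulus about the origin. The resolvent is uniformly bounded on the boundary of a slightly larger annulus.

For small $c_0$, Eq. (C3) and the Neumann series show that the Riesz projector $\Pi(x)$ for that annulus is analytic and has rank two [9]. Moreover $\|\Pi-\Pi_0\|\le Ct^3|x|$, with $\Pi_0=\mathcal E\mathcal B_\infty^{-1}\mathcal F$. Since $\mathcal F(1-\Pi_0)=0$,

$$\|T(1-\Pi)\|\le Ct^3|x|.$$

Let $\psi_{\rm a}=\Pi\varphi_k^{\rm a}$, and let $H_n$ be the $2\times2$ matrix with entries $(\psi_{\rm a},T^n\psi_{\rm a'})$. Then $H_0={\rm diag}(1,-1)+O(t^3|x|)$, so the $\psi_{\rm a}$ form a basis of the range of $\Pi$. In this basis $T$ acts as

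$$\mathcal B=H_0^{-1}H_1=\mathcal B_\infty+O(t^3|x|).$$

Also $H_n=H_0\mathcal B^n$, and $\mathcal B^{-1}$ is bounded. For real parameters the $\psi_{\rm a}$ are $\mathcal{PT}$ invariant, so $\mathcal B$ is real. This proves (a).

### 2. Transferring the cancellation

For any $x$-independent $f,f'$ in the sector, self-adjointness gives

$$(f,T^nf')-(\Pi f,T^n\Pi f')=\big((1-\Pi)f,\,[T(1-\Pi)]^nf'\big)\equiv0\pmod{x^{n+1}}.\tag{E1}$$

Indeed, each factor $T(1-\Pi)$ vanishes at $x=0$. One further power of $x$ arises because the form at $x=0$ depends only on $\mathcal F$, and $\mathcal F(1-\Pi_0)=0$.

Let $\psi=\Pi\varphi_k$ and $h_l=(\psi,T^l\psi)$. Fix an order $s\ge0$ and an integer $0\le l\le s+1$. The Cayley-Hamilton relation gives $\mathcal B^{l-s}=a_1\mathcal B+a_0$, with scalars $a_0,a_1$ that are analytic in the disc and bounded by $C^{s+1}$. By Eq. (E1),

$$h_l=a_1h_{s+1}+a_0h_s\equiv a_1\mathcal K_k(s+1)+a_0\mathcal K_k(s)\pmod{x^{s+1}}.$$

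Apply Cauchy's estimate on $|x|=c_0/t^3$ to the right side, using Eq. (D2):

$$|h_l^{(s)}|\le Ct^3|\mu|^{4t}(Ct^4)^s,\qquad0\le l\le s+1.\tag{E2}$$

At $x=0$ we have $h_0=0$ and $h_1=g$. Summing Eq. (E2) over $s\ge1$, for $|x|\le1/(C_0t^4)$, gives

$$|h_0|+|h_1-g|\le Ct^7|\mu|^{4t}|x|.\tag{E3}$$

The Cayley-Hamilton relation also gives $h_n=h_1\mathsf u_n-h_0\lambda_+\lambda_-\mathsf u_{n-1}$. By Eq. (E1), the remainder $R_n=\mathcal K_k(n)-h_n$ contains only orders $s>n$. At those orders, $h_n^{(s)}$ obeys Eq. (E2). So does the corresponding coefficient of $\mathcal K_k(n)$, by Eq. (D2) and Cauchy's estimate. Summing over $s>n$ proves (c).

### 3. Discriminant

Put $p_l=(\psi,T^l\psi_{\rm G})$ and $r_l=(\psi_{\rm G},T^l\psi_{\rm G})$. In the basis $(\psi,\psi_{\rm G})$, the eigenvalues $\lambda_\pm$ solve

$$(h_1-\lambda h_0)(r_1-\lambda r_0)-(p_1-\lambda p_0)^2=0.$$

Expanding the discriminant of this quadratic gives

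$$(\det H_0)^2\,\Delta=(h_0r_1-h_1r_0)^2+4(h_0p_1-h_1p_0)(r_0p_1-r_1p_0).$$

Every term contains $h_0$ or $h_1$. Hence $\Delta=h_0V_0+h_1V_1$, where $V_0,V_1$ are analytic and bounded by $C$ on $|x|\le c_0/t^3$. In particular $|V_1(x)-V_1(0)|\le Ct^3|x|$, and $\Delta_\infty=gV_1(0)$. Therefore

$$|\Delta-\Delta_\infty|\le C\big(|h_0|+|h_1-g|+|g|\,t^3|x|\big).$$

Equation (E3) and $|g|\le Ct^2|\mu|^{4t}$ now prove (b). ∎

## F. Gaussian phases: proof of Theorem 2

Here $(\nu_b,\nu_c,\nu_d)=(-1,-1,t-1)$ and $\chi_2=\mu^4$. With $\zeta=\mu^2=e^{-\epsilon}$, Eq. (4) becomes

$$\frac{g}{t\mu^{4t}}=\frac{1-\zeta}{\zeta^2}\Big[2\zeta^2-\Big(1-\frac1t\Big)\zeta-\frac1t\Big].\tag{F1}$$

For every $1/t\in[0,1/2]$, this function of $\epsilon$ has one simple zero, given by Eq. (1). The zero lies in $(0.4,0.7)$, and the function is positive below it.

We first check the determinant hypothesis of Theorem 1. The bracket in Eq. (F1) is at most $\zeta^2$, so $g\le t\zeta^{2t}(1-\zeta)$. The function $\mathsf F_\eta$ is convex and non-negative for $\eta\ge0$, with $\mathsf F_0=0$. Thus $\mathsf F_\eta\le(\eta/t)\Lambda$ and $0\le\mathsf N\le t\Lambda$. Also

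$$\Lambda=(1-\zeta^t)\,[1+(t-1)\zeta^t]\ge t^2\zeta^{2t-1}(1-\zeta).$$

Together these give $g\mathsf N\le\zeta\Lambda^2$. By Eq. (B2),

$$\det\mathcal B_\infty\ge(1-\zeta)\Lambda^2\ge(1-\zeta)^3\qquad\text{for all }t\ge2.$$

Next, $\mathsf G,\mathsf N\ge0$ and $\mathsf M\ge2(1-\zeta)^2$. So $g+4\mathsf M=\mathsf G+2\mathsf M+\mathsf N$ is bounded below by a positive constant on $\mathcal I$.

The entries of $\mathcal B_\infty$ are analytic in $\epsilon$ and bounded uniformly in $t$ on a complex neighbourhood of $\mathcal I$. Their derivatives are therefore uniformly bounded. The hypotheses of Theorem 1 thus hold on a smaller complex neighbourhood, independent of $t$. Equation (5) holds there, and Cauchy's estimate in $\epsilon$ gives

$$\Big\|\frac{\Delta}{t\mu^{4t}(g+4\mathsf M)}-\frac{g}{t\mu^{4t}}\Big\|_{C^1(\mathcal I)}\le\frac{Ct^6}{q}.\tag{F2}$$

The family (F1) is compact in $C^1(\mathcal I)$, and each member has a single simple interior zero. A sufficiently small $C^1$ perturbation keeps this property, uniformly in $t$, and moves the zero by at most a constant times its size. This proves existence, uniqueness, simplicity and the bound on the shift.

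Where $\Delta\ge0$, Eq. (F2) gives $g\ge-Ct^7\mu^{4t}/q$, which is small. Equation (B2) and Theorem 1(a) then show that the trace and determinant of $\mathcal B$ are positive. So both eigenvalues are positive. Where $\Delta<0$, the real matrix $\mathcal B$ has a non-real conjugate pair.

Finally, the off-diagonal entries of $\mathcal B$ are $\pm\mathsf M+O(t^3/q)\ne0$. At $\Delta=0$, $\mathcal B$ is therefore not a multiple of the identity, and so is not diagonalizable. ∎

## G. Diluted phases: proof of Theorem 3

### 1. The exceptional point

As $t\to\infty$, $\det\mathcal B_\infty\to1$ and ${\rm tr}\,\mathcal B_\infty\to2$, uniformly on $\mathcal I$ and in $k$. Also $\mathsf M\to2/(1-\mu^4)$. So Theorem 1 applies in all our sectors for $t\ge t_0$.

At $k=0$, the condition $g=0$ is Eq. (7), and

$$\frac{g}{t^2\mu^{4t}}=\frac{2(\chi_2-\mu^2)}{\mu^2}+O(1/t)\quad\text{in }C^1(\mathcal I).$$

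By Eq. (6), the limit has one simple zero and is negative below it. The argument of Appendix F now applies with $t^2$ in place of $t$ in the denominators of Eq. (F2), giving an error $Ct^5/q$. It yields the unique EP, with a non-real pair below it and two positive eigenvalues above it.

### 2. Dominance of zero momentum

The boundary vector of an open end lies in $k=0$, so no other sector contributes to the open chain.

The vector $\varphi_{\rm ax}$ is invariant under $\alpha$ and under $\beta$. The periodic chain therefore also receives contributions from the sectors $k=(0,\kappa,-\kappa)$ with $\kappa\ne0$. We compare these with $k=0$, using the identity

$$\mathcal B(k)-\mathcal B(0)=H_s(k)^{-1}\big\{[H_{s+1}(k)-H_{s+1}(0)]-[H_s(k)-H_s(0)]\,\mathcal B(0)\big\}.$$

We have $\|H_s^{-1}\|\le C^{s+1}$. By Eq. (E1), the square brackets agree modulo $x^{s+1}$ with the differences in Eq. (D3). Cauchy's estimate bounds the coefficient of $x^s$ in $\mathcal B(k)-\mathcal B(0)$ by $Ct^2\mu^{2t}(Ct^4)^s$. Summing over $s\ge1$ and using Eq. (B2) for $s=0$, we obtain

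$${\rm tr}\,\mathcal B(0)-{\rm tr}\,\mathcal B(k)=4t\mu^{2t}\big[1+O(t\mu^{2t})+O(t^5/q)\big].$$

In sector $k$, Eqs. (4) and (5) give $|\Delta|\le C(t+t^7/q)\mu^{4t}\le t^2\mu^{4t}$, for $t_0$ and $C_0$ large. The spectral radius there is at most

$$\tfrac12\big[{\rm tr}\,\mathcal B(k)+t\mu^{2t}\big]<\tfrac12{\rm tr}\,\mathcal B(0).$$

The right side is at most the spectral radius at $k=0$. All other sectors are thus exponentially subleading in $L$.

### 3. Non-vanishing amplitudes

Let $\psi_{\rm L},\psi_{\rm R}$ be the projections of the physical boundary vectors onto the two zero-momentum modes. They have real coordinates in the basis $(\psi_{\rm G},\psi_{\rm N})$.

They are also non-zero. All $\chi_l$ are positive, so $0\le\varphi_{\rm ax}\le1$, and $\varphi_{\rm ax}=1$ on leading patterns with $m_c=m_d$. The zero-momentum part of either boundary vector therefore has norm at most $1$ and amplitudes $f_{\rm G},f_{\rm N}\ge1/t$. Applying $\Pi$ changes these amplitudes by only $O(t^3/q)$.

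Put $\tilde h_n=(\psi_{\rm L},T^n\psi_{\rm R})$. Away from the EP, $\tilde h_n=A_+\lambda_+^n+A_-\lambda_-^n$, and

$$A_+A_-\Delta=\tilde h_0\tilde h_2-\tilde h_1^2=\det H_0\,\det(\psi_{\rm L},\mathcal B\psi_{\rm L})\,\det(\psi_{\rm R},\mathcal B\psi_{\rm R}).\tag{G1}$$

Below the EP, $\mathcal B$ has no real eigenvector, so Eq. (G1) is non-zero. Hence $A_+=A_-^*\ne0$, which gives the oscillatory form.

The middle expression in Eq. (G1) is analytic in $\epsilon$ near $\mathcal I$, and we have just shown that it is not identically zero. It therefore has finitely many zeros in $\mathcal I$. At every other $\epsilon$ above the EP, $A_+\ne0$, which gives the non-oscillatory form. ∎
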